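\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\tope}{\mathsf P}
\newcommand{\HH}{\mathcal H}
\newcommand{\hilb}{\operatorname{Hilb}}
\newcommand{\gri}[1]{\operatorname{gr}I(#1)}

\title{Graded Ehrhart Theory for Cube Slices via Bipartite Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Libman and Miller found the orbit harmonics ideal of a hyperplane slice of a
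cube, proved that its $q$-Ehrhart series has an explicit denominator and
satisfies $q$-reciprocity, and showed that the harmonic algebra of a
hypersimplex is generated in degree~1. We give short, self-contained proofs of
all three theorems. An averaging argument shows that the harmonic space is
spanned by matchings between two fixed sets. This determines the ideal without a
Lefschetz theorem, and it gives generation in degree~1 for every cube slice.
Rationality and reciprocity then follow from one division with remainder.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Ehrhart theory}

Reiner and Rhoades \cite{RR} attach to each finite set $Z\subset\ZZ^n$ a graded
space of polynomials $V_Z$ of dimension $|Z|$, its \emph{harmonic space}. We
recall the definition in Section~\ref{sec:back}. For a lattice polytope $\tope$,
write $V_{k\tope}$ for the harmonic space of $k\tope\cap\ZZ^n$ and
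$i_\tope(k;q)$ for its Hilbert series. Using only the lattice points in the
relative interior of $k\tope$ gives $\overline i_\tope(k;q)$. The
\emph{$q$-Ehrhart series} and the \emph{harmonic algebra} of $\tope$ are
\[
 E_\tope(t,q)=\sum_{k\ge0}i_\tope(k;q)\,t^k,\qquad
 \overline E_\tope(t,q)=\sum_{k\ge1}\overline i_\tope(k;q)\,t^k,\qquad
 \HH_\tope=\bigoplus_{k\ge0}x_0^k\,V_{k\tope}.
\]
Setting $q=1$ recovers the classical Ehrhart series. Reiner and Rhoades
conjectured that both series are rational and obey a $q$-analogue of
Ehrhart--Macdonald reciprocity \cite[Conjecture 1.1]{RR}. They also conjectured
that $\HH_\tope$ is finitely generated and Cohen--Macaulay, with canonical module
given by the interior points \cite[Conjecture 5.5]{RR}.

\subsection{The state of the conjectures}

Finite generation fails for some triangles \cite{Cavey}, while the conjectured
algebraic properties hold for unimodular zonotopes \cite{CP}. Libman and Miller
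\cite{LM} studied the \emph{cube slices}
\[
 \tope_{\ell,m,n}=\{z\in[0,m]^n: z_1+\cdots+z_n=\ell\},\qquad
 Z_{\ell,m,n}=\tope_{\ell,m,n}\cap\ZZ^n,
\]
which include the hypersimplices $\Delta_{\ell,n}=\tope_{\ell,1,n}$. They compute
the orbit harmonics ideal from the Lefschetz property of monomial complete
intersections, and obtain rationality and reciprocity by re-indexing multiple
sums of binomial coefficients. Their proof that $\HH_{\Delta_{\ell,n}}$ is
generated in degree~1 uses a spanning theorem of Oh and Rhoades \cite{OR},
embeddings into regular multigraphs, bridge forests, and theorems on 2-factors.

Konoike, Miyashita and Tani \cite{KMT} have since proved
\cite[Conjecture 5.5]{RR} for all type $A$ alcoved polytopes, a class that
contains the cube slices up to affine equivalence. They use coordinate
compressions and laminar zonotopes, and deduce reciprocity from the canonical
module (see also \cite{Miy}). Their main theorems do not specify the denominator
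or the degrees of the generators.

\subsection{Why bipartite matchings?}

In \cite{LM}, harmonic polynomials for $k\Delta_{\ell,n}$ are represented by
multigraphs, which must be split into $k$ matchings of at most $\ell$ edges each.
Odd cycles obstruct such a splitting, and the bound on the number of edges has to
be tracked throughout. Both difficulties disappear if every edge joins a fixed
set of $\ell$ vertices to its complement. We show directly that these graphs
already span.

The idea of passing to bipartite graphs comes from the proof by Howard, Millson,
Snowden and Vakil of Kempe's theorem on invariants of points on the line
\cite[Section 2]{HMSV}. Starting from the first fundamental theorem of invariant
theory, they make regular graphs bipartite by Pl\"ucker relations and apply
Hall's theorem. They treat weighted points by splitting vertices, as we do. Our
graphs need not be regular, and one averaging argument (Lemma~\ref{lem:match})
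takes the place of both the fundamental theorem and the straightening.

\subsection{Main results}

We prove Theorems A, B and C of \cite{LM} and keep their lettering. The
parameters $\ell,m,n$ are integers.

\begin{introtheorem}\label{thm:A}
Let $m,n\ge1$ and $1\le\ell\le nm/2$, and put $\tope=\tope_{\ell,m,n}$. Set
\[
 D(t,q)=(1-q^\ell t)^{\mu}\prod_{j=0}^{\lceil\ell/m\rceil-1}(1-q^{jm}t),
 \qquad
 \mu=\begin{cases}n-2&\text{if $n\ge3$ and $2\ell=nm$,}\\
 n-1&\text{otherwise.}\end{cases}
\]
Then $DE_\tope$ and $D\overline E_\tope$ lie in $\ZZ[t,q]$, and
$q^{n-1}\overline E_\tope(t,q)=(-1)^nE_\tope(1/t,1/q)$.
\end{introtheorem}

\begin{introtheorem}\label{thm:B}
For $m,n\ge1$ and $0\le\ell\le nm$, the algebra $\HH_{\tope_{\ell,m,n}}$ is
generated in $x_0$-degree $1$. In particular, it is finitely generated.
\end{introtheorem}

Libman and Miller prove the case $m=1$ of Theorem~\ref{thm:B} and pose the
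general case as a problem \cite[Section 6]{LM}.

\begin{introtheorem}\label{thm:C}
For $m\ge0$, $n\ge1$ and $0\le\ell\le nm/2$, the ideal $\gri{Z_{\ell,m,n}}$ is
generated by $x_1^{m+1},\dots,x_n^{m+1}$, the sum $x_1+\cdots+x_n$, and the
monomials of degree $\ell+1$.
\end{introtheorem}

Beyond the linear algebra recalled in Section~\ref{sec:back}, everything we use
is proved below. The appendix of \cite{LM} concerns a separate question about
factoring individual multigraphs, which we neither use nor reprove.

\subsection{Outline}

Section~\ref{sec:back} fixes notation. Section~\ref{sec:slices} proves the
spanning result and Theorem~\ref{thm:C}. Sections~\ref{sec:rat}
and~\ref{sec:alg}, which are independent of each other, prove
Theorems~\ref{thm:A} and~\ref{thm:B}.

\section{Background}\label{sec:back}

Let $S=\QQ[x_1,\dots,x_n]$, and let $\tau(f)$ denote the top degree component of
a nonzero $f\in S$. For a finite set $Z\subset\ZZ^n$ with vanishing ideal $I(Z)$,
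the \emph{orbit harmonics ideal} $\gri Z$ is the linear span of the $\tau(f)$
with $0\ne f\in I(Z)$. It is an ideal of codimension $|Z|$. Translating $Z$, or
replacing it by $-Z$, does not change this ideal.

For $f\in S$ and a polynomial or power series $g$, let $\langle f,g\rangle$ be
the constant term of $f(\partial/\partial x_1,\dots,\partial/\partial x_n)\,g$.
The monomials form an orthogonal basis of $S$ for this pairing, and
\begin{equation}\label{eq:eval}
 \langle f,e^{z\cdot x}\rangle=f(z).
\end{equation}
A homogeneous ideal $J$ is determined by its orthogonal complement
$J^\perp\subseteq S$, which is graded and has the same Hilbert series as $S/J$.
A polynomial lies in $J^\perp$ exactly when it is killed by the generators of
$J$, acting as differential operators. The \emph{harmonic space} of $Z$ is
$V_Z=(\gri Z)^\perp$, so that $\dim V_Z=|Z|$. See \cite[Section 2]{RR} for these
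standard facts.

In any set of variables, let $L$ be the sum of all the partial derivatives. We
call $g$ \emph{translation invariant} if $Lg=0$, or equivalently if $g$ is
unchanged when the same constant is added to every variable. We call $g$
\emph{multilinear} if it has degree at most $1$ in each variable. We write $e_a$
for the elementary symmetric polynomial of degree $a$, and $[u]_{\le c}$ for the
sum of the terms of degree at most $c$ in a power series $u(q)$.

\section{Orbit harmonics of cube slices}\label{sec:slices}

\subsection{Matchings}

Let $A$ and $B$ be disjoint finite sets. A \emph{matching} between them is a set
$M\subseteq A\times B$, possibly empty, in which no two pairs share an element.
In variables $y_s$ indexed by $s\in A\sqcup B$, put
\[
 \delta_M=\prod_{(a,b)\in M}(y_a-y_b).
\]

\begin{lemma}\label{lem:match}
Every translation invariant multilinear polynomial $g$ in the $y_s$ of degree at
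most $\min(|A|,|B|)$ is a linear combination of the $\delta_M$.
\end{lemma}

\begin{proof}
Let $U$ be the span of the $\delta_M$. It contains the constants, which settles
the case where $A$ or $B$ is empty. We induct on $|A|$. For $a\in A$ and
$b\in B$, multilinearity gives
\[
 g-(a\;b)g=(y_a-y_b)\,h,
\]
where $h$ is multilinear and involves neither $y_a$ nor $y_b$. The polynomial $h$
is translation invariant, because $g$, $(a\;b)g$ and $y_a-y_b$ are, and it has
degree at most $\min(|A|,|B|)-1$. Induction, applied to $A\setminus\{a\}$ and
$B\setminus\{b\}$, shows that $(a\;b)g\equiv g\pmod U$.

The transpositions $(a\;b)$ generate the whole symmetric group of $A\sqcup B$,
and permuting the variables preserves the hypotheses on $g$. Hence
$\sigma g\equiv g$ for every permutation $\sigma$, and $g$ is congruent to the
average $\bar g$ of the $\sigma g$. Being symmetric and multilinear, $\bar g$ has
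the form $\sum_{d=0}^N c_de_d$, where $N=|A|+|B|$. By translation invariance,
$\bar g(u,\dots,u)=\sum_d c_d\binom Nd u^d$ does not depend on $u$. So $\bar g$
is a constant, and $g\in U$.
\end{proof}

\begin{remark}
If all matchings on $A\sqcup B$ are allowed, this is a classical description of
two-row Specht modules; see \cite{GLL,FM}. The restriction to a bipartition
shortens the proof, and it is exactly what the applications need.
\end{remark}

\subsection{The orbit harmonics ideal}

Let $m\ge0$ and $0\le\ell\le nm/2$. Choose disjoint sets with $|A|=\ell$ and
$|B|=nm-\ell$, and a map $\phi\colon A\sqcup B\to\{1,\dots,n\}$ whose fibers all
have size $m$. We call $(A,B,\phi)$ a \emph{labeling of type $(\ell,m)$}. The
substitution $y_s\mapsto x_{\phi(s)}$ sends $\delta_M$ to
\[
 \delta_M^\phi=\prod_{(a,b)\in M}(x_{\phi(a)}-x_{\phi(b)}).
\]

\begin{proposition}\label{prop:span}
For any labeling of type $(\ell,m)$, the following three spaces are equal:
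\begin{enumerate}
\item the harmonic space $V$ of $Z=Z_{\ell,m,n}$;
\item the space $W$ of translation invariant polynomials in $S$ with total degree
at most $\ell$ and degree at most $m$ in each variable;
\item the span $U^\phi$ of the $\delta_M^\phi$, over all matchings $M$ between
$A$ and $B$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{$V\subseteq W$.} Let $J$ be the ideal with the generators listed in
Theorem~\ref{thm:C}, so that $W=J^\perp$. The polynomial $x_1+\cdots+x_n-\ell$
vanishes on $Z$. So does $\prod_i\binom{x_i}{a_i}$ whenever some $a_i>m$ or
$\sum_i a_i>\ell$, because then each $z\in Z$ has a coordinate with
$0\le z_i<a_i$. Taking top components gives $J\subseteq\gri Z$.

\emph{$W\subseteq U^\phi$.} Polarize $f\in W$: in each of its monomials, replace
$x_i^a$ by
\[
 \binom ma^{-1}e_a\bigl(y_s:\phi(s)=i\bigr).
\]
The result $g$ is multilinear of degree at most $\ell=\min(|A|,|B|)$, and the
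substitution $y_s\mapsto x_{\phi(s)}$ returns $f$. In $m$ variables we have
$Le_a=(m-a+1)e_{a-1}$, that is,
$L\bigl(\binom ma^{-1}e_a\bigr)=a\binom m{a-1}^{-1}e_{a-1}$ for $1\le a\le m$. By
the product rule, polarization commutes with $L$, so $Lg=0$. Now apply
Lemma~\ref{lem:match} to $g$ and substitute.

\emph{$U^\phi\subseteq V$.} Given $M$, consider
\[
 \Phi=\prod_{(a,b)\in M}\bigl(e^{x_{\phi(a)}}-e^{x_{\phi(b)}}\bigr)
 \prod_{\substack{a\in A\\ a\text{ unmatched}}}e^{x_{\phi(a)}}
 =\delta_M^\phi+(\text{terms of degree}>|M|).
\]
Each term in the expansion of the product selects $\ell$ distinct elements of
$A\sqcup B$, at most $m$ from each fiber. It is therefore $\pm e^{z\cdot x}$ for
some $z\in Z$. If $f\in I(Z)$ has degree $|M|$, then \eqref{eq:eval} gives
$\langle\tau(f),\delta_M^\phi\rangle=\langle f,\Phi\rangle=0$. If $f$ has any
other degree, then $\langle\tau(f),\delta_M^\phi\rangle=0$ by homogeneity.
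\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We have shown that $J^\perp=W=V=(\gri Z)^\perp$, so $J=\gri Z$.
\end{proof}

\begin{corollary}\label{cor:hilb}
For $m\ge0$ and $0\le\ell\le nm/2$,
\[
 \hilb(V_{Z_{\ell,m,n}};q)
 =\left[\frac{(1-q^{m+1})^n}{(1-q)^{n-1}}\right]_{\le\ell}.
\]
\end{corollary}

\begin{proof}
By description (2), for $d\le\ell$ the space $V_{Z_{d,m,n}}$ is the part of
$V_{Z_{\ell,m,n}}$ in degrees at most $d$. So the degree $d$ component has
dimension $|Z_{d,m,n}|-|Z_{d-1,m,n}|$, which is the coefficient of $q^d$ in
$(1-q)(1+q+\cdots+q^m)^n$.
\end{proof}

\begin{remark}
The first inclusion in Proposition~\ref{prop:span} is
\cite[Proposition 3.4]{LM}. The third uses the description of harmonic
polynomials as lowest terms of exponential sums \cite[Section 4]{RR}, and similar
products of exponentials appear in \cite[Section 4]{KMT}. The Hilbert function in
Corollary~\ref{cor:hilb} was also computed by Venkitesh \cite{Ven}, using
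symmetric Jordan bases.
\end{remark}

\section{Rationality and reciprocity}\label{sec:rat}

Fix $\tope=\tope_{\ell,m,n}$ as in Theorem~\ref{thm:A}. If $n=1$, then $\tope$ is
a point, $E_\tope=1/(1-t)$ and $\overline E_\tope=t/(1-t)$, and the theorem
holds. Assume $n\ge2$ and put $r=\lceil\ell/m\rceil$. Then $1\le r<n$, and $j<r$
if and only if $jm<\ell$.

The lattice points of $k\tope$ form the set $Z_{k\ell,km,n}$. For $k\ge1$, the
interior ones have all coordinates in $[1,km-1]$, so they form a translate of
$Z_{k\ell-n,km-2,n}$. Since $k\ell-n\le n(km-2)/2$, Corollary~\ref{cor:hilb}
gives
\begin{equation}\label{eq:trunc}
 i_\tope(k;q)=\left[\frac{(1-q^{km+1})^n}{(1-q)^{n-1}}\right]_{\le k\ell},
 \qquad
 \overline i_\tope(k;q)
 =\left[\frac{(1-q^{km-1})^n}{(1-q)^{n-1}}\right]_{\le k\ell-n}.
\end{equation}
(If $k\ell<n$, both sides of the second formula are zero.)

We express both truncations by one formula. For every $k\in\ZZ$, let
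\[
 F_k(q)=\sum_{j=0}^{r-1}(-1)^j\binom nj q^{j(km+1)},
\]
and let $R_k(q)$ be the remainder of $q^{-k\ell-1}F_k(q)$ modulo $(1-q)^{n-1}$,
that is, its Taylor polynomial of order $n-2$ at $q=1$. By the binomial theorem,
\begin{equation}\label{eq:R}
 R_k(q)=\sum_{j=0}^{r-1}(-1)^j\binom nj
 \sum_{s=0}^{n-2}\binom{(jm-\ell)k+j-1}{s}(q-1)^s.
\end{equation}
Thus $R_k(q)$ is a polynomial of degree at most $n-2$ in each of $q$ and $k$. By
the choice of $R_k$, the quotient
\begin{equation}\label{eq:p}
 p_k(q)=\frac{F_k(q)-q^{k\ell+1}R_k(q)}{(1-q)^{n-1}}
\end{equation}
is a Laurent polynomial in $q$.

\begin{lemma}\label{lem:p}
We have $p_k(q)=i_\tope(k;q)$ for $k\ge0$, and
$p_{-k}(1/q)=(-q)^{n-1}\,\overline i_\tope(k;q)$ for $k\ge1$.
\end{lemma}

\begin{proof}
Let $g$ be a Laurent polynomial, $u$ a polynomial and $c$ an integer. Suppose
that $(1-q)^{n-1}g$ has degree at most $c+n-1$ and agrees with $u$ in all degrees
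$\le c$. Then $g$ has degree at most $c$ and agrees with $u/(1-q)^{n-1}$ in all
degrees $\le c$, so $g=[u/(1-q)^{n-1}]_{\le c}$. We apply this to each formula in
\eqref{eq:trunc}.

For $k\ge0$, take $g=p_k(q)$, $u=(1-q^{km+1})^n$ and $c=k\ell$, and look at the
numerator of \eqref{eq:p}. The sum $F_k$ consists of the terms of $u$ with $j<r$,
whose exponents satisfy $j(km+1)\le k\ell+j\le c+n-1$. The other terms of $u$
have exponents at least $r(km+1)>c$. The exponents in $q^{k\ell+1}R_k(q)$ lie in
$[c+1,c+n-1]$. So both conditions hold.

For $k\ge1$, take $g=(-q)^{1-n}p_{-k}(1/q)$, $u=(1-q^{km-1})^n$ and $c=k\ell-n$.
Then
\[
 (1-q)^{n-1}g=F_{-k}(1/q)-q^{k\ell-1}R_{-k}(1/q).
\]
The sum $F_{-k}(1/q)$ consists of the terms of $u$ with $j<r$, whose exponents
satisfy $j(km-1)\le k\ell-1=c+n-1$. The other terms of $u$ have exponents at
least $r(km-1)\ge k\ell-r>c$. The exponents in $q^{k\ell-1}R_{-k}(1/q)$ lie in
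$[c+1,c+n-1]$. Again both conditions hold.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We first check that $R_k$ has degree less than $\mu$ in $k$. Only the case
$n\ge3$, $2\ell=nm$ needs an argument. By \eqref{eq:R}, the coefficient of
$k^{n-2}$ is a multiple of $\sum_{0\le j<n/2}T(j)$, where
$T(j)=(-1)^j\binom nj(jm-\ell)^{n-2}$. We have $T(n-j)=T(j)$, and $T(n/2)=0$ if
$n$ is even. So this sum is half of $\sum_{j=0}^nT(j)$, which vanishes because it
is an $n$th finite difference of a polynomial of degree $n-2$.

By \eqref{eq:p}, the sequence $(p_k)_{k\in\ZZ}$ is now a $\QQ(q)$-linear
combination of the sequences $(q^{jm})^k$ with $j<r$ and $k^s(q^\ell)^k$ with
$s<\mu$. Multiplying a formal series $\sum_{k\in\ZZ}\rho(k)\gamma^kt^k$ by
$1-\gamma t$ replaces $\rho(k)$ by $\rho(k)-\rho(k-1)$. Hence
$D\sum_{k\in\ZZ}p_kt^k=0$, and Lemma~\ref{lem:p} gives
\[
 N(t,q):=D(t,q)E_\tope(t,q)=-D(t,q)\sum_{k\ge1}p_{-k}(q)\,t^{-k}.
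\]
The middle expression lies in $\ZZ[q][[t]]$, and the powers of $t$ on the right
are bounded above. Therefore $N\in\ZZ[t,q]$. Inverting $t$ and $q$ on the right
and using Lemma~\ref{lem:p} again,
\[
 N(1/t,1/q)=(-1)^nq^{n-1}D(1/t,1/q)\,\overline E_\tope(t,q).
\]
This is the reciprocity formula. Since $D(1/t,1/q)$ is $D(t,q)$ times a signed
Laurent monomial, it also shows that $D\overline E_\tope\in\ZZ[q][[t]]$ is a
polynomial.
\end{proof}

\begin{example}
For the octahedron $\Delta_{2,4}$ we have $F_k=1-4q^{k+1}$ and
\[
 R_k=-3+(2k-1)(q-1)+(k+1)(q-1)^2,
\]
which is linear in $k$, as $\mu=2$ requires. Formula \eqref{eq:p} gives
$p_1=1+3q+2q^2$ for the six vertices, and $p_{-2}(1/q)=(-q)^3$ for the one
interior lattice point of $2\Delta_{2,4}$.
\end{example}

\begin{remark}
The formulas \eqref{eq:trunc}, the cutoff $r$ and the identity for $T(j)$ are
from \cite{LM}, and the two terms of \eqref{eq:p} correspond to the two series
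into which $E_\tope$ is split there. Recognizing the second term as a remainder
is what removes the re-indexing and the multivariate reciprocity lemma. The
argument with a two-sided series is standard \cite[Proposition 4.2.3]{Sta}.
\end{remark}

\section{The harmonic algebra}\label{sec:alg}

The only graph theory we need is K\"onig's edge-coloring theorem, which we recall
with its usual proof.

\begin{lemma}[K\"onig \cite{Kon}]\label{lem:konig}
The edges of a finite bipartite multigraph with all degrees at most $k$ can be
partitioned into $k$ matchings, some possibly empty.
\end{lemma}

\begin{proof}
Color the edges one at a time with $k$ colors, so that edges sharing a vertex get
different colors. When we reach an edge $ab$, some color $\alpha$ is missing at
$a$ and some color $\beta$ is missing at $b$. If $\alpha$ is present at $b$, swap
$\alpha$ and $\beta$ along the maximal path from $b$ colored
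$\alpha,\beta,\alpha,\dots$. This path enters the side containing $a$ only along
edges of color $\alpha$, so it avoids $a$. Now $\alpha$ is missing at both ends
and can be given to $ab$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The reflection $z\mapsto(km,\dots,km)-z$ exchanges $k\tope_{\ell,m,n}$ and
$k\tope_{nm-\ell,m,n}$ without changing the harmonic space, so we may assume
$\ell\le nm/2$. Let $\tope=\tope_{\ell,m,n}$ and $k\ge1$. Choose a labeling
$(A,B,\phi)$ of type $(\ell,m)$ and take $k$ copies of it:
\[
 A'=A\times\{1,\dots,k\},\qquad B'=B\times\{1,\dots,k\},\qquad
 \phi'(s,c)=\phi(s).
\]
This is a labeling of type $(k\ell,km)$. By Proposition~\ref{prop:span},
$V_{k\tope}$ is spanned by the $\delta_M^{\phi'}$ for matchings $M$ between $A'$
and $B'$. Forgetting second coordinates turns $M$ into a bipartite multigraph on
$A\sqcup B$ with all degrees at most $k$. Lemma~\ref{lem:konig} splits it into
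matchings $M_1,\dots,M_k$ between $A$ and $B$, so
\[
 x_0^k\,\delta_M^{\phi'}=(x_0\,\delta_{M_1}^\phi)\cdots(x_0\,\delta_{M_k}^\phi).
\]
By Proposition~\ref{prop:span} again, each factor lies in $x_0V_\tope$.
\end{proof}

\begin{example}
The triangle $(x_1-x_2)(x_1-x_3)(x_2-x_3)$ lies in $V_{2\Delta_{2,4}}$, and its
edges cannot be split into two matchings. For $A=\{1,2\}$ and $B=\{3,4\}$, it is
a difference of two products of matchings between $A$ and $B$:
\[
 \bigl[(x_1-x_4)(x_2-x_3)\bigr]\cdot(x_1-x_3)
 -\bigl[(x_1-x_3)(x_2-x_4)\bigr]\cdot(x_2-x_3).
\]
\end{example}

\section{Future directions}

\begin{itemize}
\item Theorem~\ref{thm:B} gives explicit generators for the harmonic algebra of a
cube slice. Can the relations among them be described by graphs, in the spirit of
\cite{HMSV}?
\item Libman and Miller ask about general matroid base polytopes. The exponential
sums in Proposition~\ref{prop:span} still make sense for a matching all of whose
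partial exchanges turn a basis $A$ into another basis. The averaging in
Lemma~\ref{lem:match}, however, uses the full symmetric group. For which matroids
do such matchings, with $A$ ranging over all bases, span the harmonic space?
\end{itemize}

\end{document}
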